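# A short proof of the hollow GOE law for checkerboard matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burkhardt et al. showed that the $k$ large eigenvalues of a $k$-checkerboard random matrix are governed by the $k\times k$ hollow GOE. Their proof relies on cancellations among traces of growing powers of the matrix. We give a short, self-contained proof based on one exact $k\times k$ identity and the classical central limit theorem. It also gives the joint law of the $k$ eigenvalues, and it determines exactly which entry distributions satisfy the original almost-sure theorem for all choices of its parameters.

## 1. Introduction

### The theorem

Fix $k\ge2$; the case $k=1$ is deterministic and trivial. Let $\xi$ be a real random variable with mean $0$, variance $1$ and all moments finite. The $N\times N$ *$k$-checkerboard matrix* $A$ is the symmetric matrix with $A_{ij}=1$ when $i\equiv j\pmod k$, whose other entries above the diagonal are independent copies of $\xi$. The *hollow GOE* matrix $H$ is the symmetric $k\times k$ matrix with zero diagonal and independent standard Gaussians above the diagonal.

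Write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a Hermitian matrix, and put
$$d=N/k,\qquad x_j=\lambda_j(A)-d .$$
Call integer sequences $n=n(N)$ and $g=g(N)$ *admissible* if, for some $\varepsilon>0$ and all large $N$,
$$N^\varepsilon\le n\le N^{1-\varepsilon},\qquad g\ge N^\varepsilon .$$
The *blip measure* of [1] gives an eigenvalue $\lambda$ the weight $f_n(\lambda/d)$, where $f_n(t)=t^{2n}(t-2)^{2n}$. This measure and its average over independent copies $A^{(1)},\dots,A^{(g)}$ of $A$ are
$$\mu_A=\frac1k\sum_{j=1}^N\Big(1-\frac{x_j^2}{d^2}\Big)^{2n}\delta_{x_j},\qquad \bar\mu_N=\frac1g\sum_{i=1}^g\mu_{A^{(i)}} .$$
We assume nothing about dependence between different values of $N$. The limit is the expected spectral measure of the hollow GOE, translated to have mean $k-1$:
$$\mu=\mathbb E\,\frac1k\sum_{j=1}^k\delta_{\lambda_j(H)+k-1}.$$
It has sub-Gaussian tails, so it is determined by its moments.

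**Theorem 1.** *Let $n,g$ be admissible, and let $N\to\infty$ through multiples of $k$.*

**(i)** *The vector $(x_1,\dots,x_k)$ converges in distribution to $(\lambda_j(H)+k-1)_{j\le k}$.*

**(ii)** *Almost surely, for every bounded continuous $\varphi$,*
$$\Big|\int\varphi\,d\bar\mu_N-\int\varphi\,d\mu\Big|\le\|\varphi\|_\infty\,\big|\bar\mu_N(\mathbb R)-1\big|+o(1).$$
*Thus $\bar\mu_N\to\mu$ weakly if and only if its total mass tends to $1$.*

**(iii)** *Almost surely $\bar\mu_N\to\mu$ weakly, with convergence of all moments, provided that either*

- **(a)** *$g$ grows at most polynomially, or*
- **(b)** *$\mathbb E\exp(|\xi|^\alpha)<\infty$ for every $\alpha\in(0,1)$.*

*Under (b), the expected moments of $\mu_A$ also converge to those of $\mu$.*

**Proposition 2.** *If (b) fails, there are admissible $n,g$ for which $\limsup\bar\mu_N(\mathbb R)=\infty$ almost surely.*

### Relation to the original statement

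Parts (ii) and (iii) are the main theorem of [1] (Theorem 1.9, restated as Theorem 5.5). They differ from its printed wording in three ways, each of which is necessary.

1. **Centring.** The limit has mean $k-1$. This is computed in [1], whose Theorem 3.17 concerns centred moments, but the centring is omitted from Theorem 1.9.
2. **Divisibility.** The proof in [1] tacitly takes each residue class to have $N/k$ elements. In Section 4 we treat all other $N$ and show that the limit changes.
3. **Total mass.** The printed theorem assumes neither (a) nor (b). Proposition 2 shows that it is false in that generality, because the weight is unbounded and a very large sample detects rare large entries. Condition (b) is exactly what is needed for the theorem to hold for all admissible $n,g$. Part (ii) assumes neither condition, and covers every case in which the conclusion is true.

### Previous work

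The proof in [1] expands the moments of $\mu_A$ into traces of powers of $A$ of order up to about $4n$. It classifies the terms by blocks, configurations and matchings, cancels them with binomial identities, and recognises what remains as hollow GOE moments. A similar analysis of products of traces and a moment convergence theorem finish the argument. The extensions [2, 3, 4] also use weighted moments. I know of no proof of the theorem by another method.

There is a separate, perturbative literature on outliers. Füredi and Komlós [5] found the Gaussian fluctuation and constant shift of the top eigenvalue when the mean has rank one. For deformed Wigner matrices with spikes on the scale of the bulk, repeated spikes are known to produce the eigenvalues of a small random matrix [6, 7, 8]; see [9] for Gaussian entries with a variance profile.

Spikes of order $N$ with a variance profile are treated by Tang [10], for Bernoulli entries, and by Bhattacharya, Chakrabarty and Hazra [11], under a moment growth condition. Their joint limit theorems require distinct spikes, whereas here all $k$ spikes coincide. These works do not treat the weighted measure $\bar\mu_N$.

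### What is new

The main contribution is the proof, which occupies Sections 2 and 3. It computes no limiting moments, and uses no cancellation identity, resolvent series or theorem from random matrix theory. The hollow GOE appears directly, as the limit of the normalised block sums of $A-\mathbb EA$. To my knowledge, the joint law (i) for this ensemble, the sharp condition (b), and the dependence on $N \bmod k$ are also new.

Several ingredients are borrowed. The reduction to a $k\times k$ matrix is the Birman–Schwinger principle, versions of which are used in [7, 8]. The second-order correction goes back to [5], and the trace bound is a crude form of the method used there. Splitting off $\mathbb EA$ and controlling the average by a high moment both appear in [1].

## 2. Three lemmas

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the $L^p$ norm. We use two facts about Hermitian matrices:

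- *Weyl's inequality:* $|\lambda_j(M)-\lambda_j(M')|\le\|M-M'\|$.
- *Sylvester's law of inertia:* for invertible $T$, the matrices $M$ and $T^*MT$ have the same numbers of positive, zero and negative eigenvalues.

We also use the following standard bound. If $p$ is even and $Z_1,\dots,Z_s$ are independent and centred, then
$$\|Z_1+\dots+Z_s\|_p\le c_p\sqrt s\,\max_i\|Z_i\|_p. \tag{1}$$
Indeed, on expanding the $p$-th power, only the $O_p(s^{p/2})$ terms in which no index occurs exactly once can have nonzero mean. Hölder's inequality bounds each of them.

Let $I_1,\dots,I_k$ be the residue classes modulo $k$ in $\{1,\dots,N\}$. Let $U$ be the $N\times k$ matrix with orthonormal columns $d^{-1/2}\mathbf 1_{I_a}$. Then
$$A=d\,UU^*+W,$$
where $W$ is $A$ with its deterministic entries replaced by zeros. Put
$$\eta=\|W\|/d,\qquad B=U^*WU,\qquad C=U^*W^2U/d,\qquad S=\|B\|+\|C\|.$$
By Weyl's inequality,
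$$|x_j|\le\eta d\quad(j\le k),\qquad |x_j+d|\le\eta d\quad(j>k). \tag{2}$$

The first lemma is deterministic. It holds for any Hermitian $W$, any $d>0$ and any $U$ with orthonormal columns.

**Lemma 3.** *If $\eta\le1/4$ and $j\le k$, then*
$$|x_j-\lambda_j(B+C)|\le7\eta S,\qquad\text{and hence}\qquad |x_j|\le3S.$$

*Proof.* Write $x=x_j$ and $\lambda=d+x$. By (2), the matrix $R=(\lambda I-W)^{-1}$ is positive definite and $\|R\|\le2/d$. With $X=R^{1/2}U$,
$$R^{1/2}(A-\lambda I)R^{1/2}=d\,XX^*-I.$$
The $j$-th eigenvalue of $A-\lambda I$ is zero. By Sylvester's law, so is that of the right side. The top $k$ eigenvalues of $XX^*$ are those of $X^*X=U^*RU$, so $\lambda_j(U^*RU)=1/d$. Multiply by $\lambda^2$, insert the identity $\lambda^2R=\lambda I+W+WRW$, and subtract $\lambda$. This gives
$$x+x^2/d=\lambda_j\big(B+U^*WRWU\big). \tag{3}$$

Now $\|dR-I\|=\|R(W-xI)\|\le4\eta$ and $\|WU\|^2=d\|C\|$. Hence $\|U^*WRWU-C\|\le4\eta\|C\|$. Set $D=|x-\lambda_j(B+C)|$, so that $|x|\le D+S$. By (2), (3) and Weyl's inequality,
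$$D\le\eta|x|+4\eta\|C\|\le\eta D+5\eta S.$$
Since $\eta\le1/4$, we get $D\le7\eta S$. ∎

**Lemma 4.** *As $N\to\infty$, $B\to H$ in distribution and $C\to(k-1)I$ in probability. Moreover, $S$ is bounded in $L^p$ for every finite $p$.*

*Proof.* We have
$$B_{ab}=\frac1d\sum_{i\in I_a,\ j\in I_b}W_{ij}.$$
The diagonal entries vanish. The entries above the diagonal are independent, and each is a sum of $d^2$ independent copies of $\xi$, divided by $d$. So $B\to H$ by the central limit theorem, and $B$ is bounded in $L^p$ by (1).

Next, $Y_{ia}=(WU)_{ia}=d^{-1/2}\sum_{j\in I_a}W_{ij}$ vanishes for $i\in I_a$. Therefore
$$C_{ab}=\frac1d\sum_{i\notin I_a\cup I_b}Y_{ia}Y_{ib}.$$
The $i$-th summand involves only the entries joining $i$ to $I_a\cup I_b$, so the summands are independent. They have mean $\delta_{ab}$, and they are bounded in every $L^p$ by (1) and Cauchy–Schwarz. When $a=b$ there are $(k-1)d$ of them. Applying (1) again gives $\|C_{ab}-(k-1)\delta_{ab}\|_p=O(d^{-1/2})$. ∎

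**Lemma 5.** *Let $p$ be even with $2\le p\le N/2$. If $\mathbb E|\xi|^q\le L^q\,q!$ for $q=1,\dots,p$, then*
$$\mathbb E\,\eta^p\le N\,(8k^2L^2p/N)^{p/2}.$$
*In particular, $\mathbb E\,\eta^p=O(N^{1-p/2})$ for each fixed even $p$.*

*Proof.* Bound $\mathbb E\|W\|^p$ by $\mathbb E\operatorname{tr}W^p$, a sum over closed walks of length $p$. A walk contributes only if each of its undirected edges $e$ is traversed $m_e\ge2$ times. It then makes at most $p/2$ steps to new vertices, and contributes at most $L^p\prod_e m_e!$.

Give each step the weight $1+(\text{number of earlier traversals of its edge})$. The weights along a walk multiply to $\prod_e m_e!$. Whatever the walk has done so far, the possible steps to a new vertex have total weight at most $N$. Those to an old vertex have total weight at most $2p$, since there are at most $p$ old vertices and $p$ earlier traversals.

There are $N$ starting points and at most $2^p$ choices of which steps go to new vertices. Since $2p\le N$,
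$$\mathbb E\|W\|^p\le L^p\,N\,2^p\max_{v\le p/2}N^v(2p)^{p-v}=N(8L^2pN)^{p/2}.$$
Divide by $d^p$. ∎

## 3. Proof of Theorem 1

**(i)** Lemma 5 with $p=4$ gives $\eta\to0$ in probability. By Lemmas 3 and 4, $x_j-\lambda_j(B+C)\to0$ in probability for $j\le k$, and $B+C\to H+(k-1)I$ in distribution. Ordered eigenvalues are continuous functions of the matrix, so (i) follows.

**(ii)** Call $A$ *good* if $\eta\le1/4$, and *bad* otherwise. Split the sum defining $\bar\mu_N$ into its good and bad terms, giving $\bar\mu_N=\nu_N+\rho_N$. Let $\varphi$ be continuous with $|\varphi(x)|\le(1+|x|)^m$ for some $m\ge0$, and put
$$Z_N=\mathbf 1_{\{A\text{ good}\}}\int\varphi\,d\mu_A .$$

Suppose $A$ is good. For $j>k$, (2) gives $|1-x_j^2/d^2|\le9/16$. These eigenvalues therefore contribute $O\big(N^{m+1}(9/16)^{2n}\big)=o(1)$ to $Z_N$, uniformly. For $j\le k$, the weight lies in $[0,1]$ and is at least $1-2nx_j^2/d^2$, which tends to $1$ in probability. So by (i) and Lemma 3,
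$$Z_N\to\frac1k\sum_{j=1}^k\varphi\big(\lambda_j(H)+k-1\big)\ \text{ in distribution},\qquad |Z_N|\le(1+3S)^m+o(1).$$
By Lemma 4, $Z_N$ is bounded in every $L^p$. In particular it is uniformly integrable, and $\mathbb EZ_N\to\int\varphi\,d\mu$.

Now $\int\varphi\,d\nu_N$ is an average of $g$ independent copies of $Z_N$. By (1),
$$\mathbb E\Big|\int\varphi\,d\nu_N-\mathbb EZ_N\Big|^p=O(g^{-p/2})=O(N^{-\varepsilon p/2}).$$
For even $p>2/\varepsilon$ this is summable in $N$, so $\int\varphi\,d\nu_N\to\int\varphi\,d\mu$ almost surely.

Apply this to the monomials $1,x,x^2,\dots$ and to a countable uniformly dense subset of the unit ball of $C_c(\mathbb R)$. Vague convergence together with convergence of total mass is weak convergence. Hence
$$\text{almost surely, }\ \nu_N\to\mu\ \text{ weakly and in all moments.} \tag{4}$$
The measure $\rho_N$ is positive and has mass $\bar\mu_N(\mathbb R)-1+o(1)$. This proves (ii).

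**(iii)** By (4), it suffices to show that $\int(1+|x|)^m\,d\rho_N\to0$ almost surely for each integer $m\ge0$.

*Case (a).* By Lemma 5 and Markov's inequality, the probability that any of the $g$ matrices is bad is $O(gN^{1-p/2})$. This is summable for a large fixed $p$. By Borel–Cantelli, almost surely $\rho_N=0$ for all large $N$.

*Case (b).* If $A$ is bad, then $5\eta>1$, and (2) gives $|x_j|\le(1+\eta)d\le5\eta d$ for all $j$. So once $2n\ge m$,
$$\int(1+|x|)^m\,d\mu_A\le N(5\eta)^{4n}(5\eta N)^m\le N^{m+1}(5\eta)^{6n}.$$
Choose $\alpha$ with $1/\alpha=1+\varepsilon/4$. The inequalities $|\xi|^q\le(q/\alpha)^{q/\alpha}\exp(|\xi|^\alpha)$ and $q!\ge(q/e)^q$ show that Lemma 5 applies for large $N$ with $p=6n$ and $L=O(N^{\varepsilon/4})$. Then $L^2p/N=O(N^{-\varepsilon/2})$. Thus, for large $N$,
$$\mathbb E\int(1+|x|)^m\,d\rho_N\le N^{m+2}\,(200k^2L^2p/N)^{3n}\le N^{m+2}\,2^{-n}.$$
This is summable, which gives the almost-sure claim. Combined with $\mathbb EZ_N\to\int\varphi\,d\mu$, it also gives convergence of the expected moments. ∎

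## 4. Sharpness and variants

### Proof of Proposition 2

Suppose $\mathbb E\exp(|\xi|^\alpha)=\infty$ for some $\alpha\in(0,1)$. An example with all moments finite is the density proportional to $\exp(-c|t|^{1/2})$, with $c$ chosen to give variance $1$.

Fix $\beta\in(\alpha,1)$, and take the admissible sequences $n=\lceil N^\beta\rceil$ and $g=3^n$. Then
$$\mathbb P(|\xi|\ge2d)\ge e^{-n}\quad\text{for infinitely many }d. \tag{5}$$
Otherwise the series $\sum_{d\ge0}\exp((2d+2)^\alpha)\,\mathbb P(|\xi|\ge2d)$, which dominates $\mathbb E\exp(|\xi|^\alpha)$, would converge.

If $|A_{12}|\ge2d$, then $\max_j|x_j|=\|A-dI\|\ge2d$, and so $\mu_A(\mathbb R)\ge9^n/k$. For $d$ as in (5), the probability that none of the $g$ matrices has $|A_{12}|\ge 2d$ is at most $\exp(-(3/e)^n)$. This is summable. Hence, almost surely, for all large $d$ satisfying (5),
$$\bar\mu_N(\mathbb R)\ge\frac{9^n}{kg}=\frac{3^n}{k}\longrightarrow\infty.\qquad∎$$

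Along the same subsequence, $\mathbb E\mu_A(\mathbb R)\ge(9/e)^n/k$. So (b) is also necessary for the expected moments to converge for all admissible $n$.

### Sizes not divisible by $k$

Let $N\to\infty$ with $N\equiv r\pmod k$, where $0<r<k$. Keep $d=N/k$, and let $U$ have columns $|I_a|^{-1/2}\mathbf 1_{I_a}$. The matrix $\Delta=\operatorname{diag}(|I_a|-d)$ does not depend on $N$: it has $r$ diagonal entries equal to $1-r/k$ and $k-r$ equal to $-r/k$. We have
$$A=d\,UU^*+W',\qquad W'=W+U\Delta U^*.$$
Since $|I_a|/d\to1$, Lemma 4 still holds for $W$. Replacing $W$ by $W'$ has three effects:

- The norm changes by at most $1$, which alters only the constant in Lemma 5.
- $B$ becomes $B+\Delta$.
- $C$ becomes $C+(B\Delta+\Delta B+\Delta^2)/d$, and the added term tends to $0$ in every $L^p$.

Section 3 therefore proves Theorem 1 along this progression, with $H+\Delta$ in place of $H$. The limit measure has mean $k-1$ and variance
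$$\frac1k\,\mathbb E\operatorname{tr}(H+\Delta)^2=k-1+\frac{r(k-r)}{k^2}.$$
It differs from $\mu$, so there is no limit along all integers $N$.

### Complex and quaternion entries

As in [1], let the random entries be $(\xi_1+\mathbf i\xi_2)/\sqrt2$ or $(\xi_1+\mathbf i\xi_2+\mathbf j\xi_3+\mathbf k\xi_4)/2$, with independent copies $\xi_l$ of $\xi$, and let $A$ be self-adjoint. Then Theorem 1 holds with $H$ the hollow GUE or GSE, whose entries are given by the same formulas with Gaussian $\xi_l$. Only the three lemmas need checking.

Lemma 3 was proved for complex Hermitian matrices. For quaternions, apply it to the $2N\times2N$ complex representation, in which each eigenvalue is doubled.

In Lemma 4, the summands become $\overline{Y_{ia}}\,Y_{ib}$. Both (1) and the central limit theorem apply to each real coordinate.

In Lemma 5, use $\operatorname{Re}\operatorname{tr}W^p$ and replace $|\xi|$ by the modulus of an entry, which satisfies (b) whenever $\xi$ does. The product along a walk is real-linear in any entry used only once, so such walks still have mean zero. The bound on the other walks holds because the modulus is multiplicative.

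### The two regimes

Lemma 5 with a large fixed $p$ and Borel–Cantelli give $\|W\|=O(N^{1/2+\gamma})$ almost surely, for every $\gamma>0$. With (2), this recovers the splitting of the spectrum in [1]: $k$ eigenvalues equal $N/k+O(N^{1/2+\gamma})$, and the rest are $O(N^{1/2+\gamma})$.
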